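\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Theta functions on images of Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of semistable bundles of rank $k$ and determinant $L$ on a complex curve of genus $g\geqslant 2$. Fix a bundle $E$ of rank $r$, and let $W\subset M$ be the locus of bundles which receive a nonzero map from $E$. It contains the image of the fixed determinant Quot scheme of $E$. For $E$ very stable and $L$ general of arbitrary degree, we show that the ideal sheaf of $W$ has no higher cohomology at every level $m>k(r-1)$. Thus all theta functions on $W$ of such a level extend to $M$. The bound is independent of the genus and of the codimension of $W$. We prove similar results for all Brill--Noether loci of small expected codimension, and for Hecke correspondences.
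\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geqslant 2$, an integer $k\geqslant 2$ and a line bundle $L$ of degree $d$. Write $M=M_{k,L}$ for the moduli space of semistable bundles of rank $k$ and determinant $L$, and $\Theta$ for the ample generator of its Picard group. Given a bundle $E$ of rank $r$, let $\mc Q_L$ be the scheme of rank $k$ quotients of $E$ with determinant $L$. On the open set $\mc Q_L^s$ of stable quotients there is a morphism
$$\pi\colon \mc Q^s_L\to M\,,\qquad [E\to F]\mapsto [F]\,,$$
which is a higher rank version of the Abel--Jacobi map.

Much is known when $d\gg0$. In \cite{PR}, Popa and Roth showed that the Quot scheme is then irreducible. In \cite{GS}, Gangopadhyay and Sebastian found the nef and effective cones of $\mc Q_L$ for trivial $E$, and showed that $\pi^*\Theta$ spans a boundary of the effective cone. In \cite{GI}, Gangopadhyay and Ito proved that $\mc Q_L$ is a Mori dream space. In this range $\pi$ is dominant. For smaller $d$ its image lies in a proper subvariety of $M$, and the basic question is whether the sections of $\Theta^a$ on this subvariety come from $M$.

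For the Jacobian, the answer is due to Pareschi and Popa. It follows from \cite{PP} that the ideal of the Abel--Jacobi image $W_d$, twisted by $a\Theta$, has no higher cohomology for $a\geqslant 3$, whatever $g$ and $d$ may be. In rank two, theta functions on spaces of extensions and on Brill--Noether loci were studied in \cite{Be}, \cite{Th} and \cite{OPP}. In \cite{MO}, Marian and Oprea used certain finite Quot schemes to prove strange duality. The cases of one and two points of $M$ are the problems of effective base point freeness and very ampleness; see \cite{PR}, \cite{EP} and \cite{LB}. In this article we prove analogues of the theorem of Pareschi and Popa in every rank, with bounds that do not depend on the genus.

Let $W^t_E\subset M$ be the locus of bundles $F$ with ${\rm hom}(E,F)\geqslant t$. Its expected codimension is $t(t+j)$, where $j=-\chi(E^\vee\otimes F)$. The scheme structure, and the precise meaning of having the expected codimension, are given in Section \ref{notation}. The \emph{level} of $\Theta^a$ is the integer $m=ak/\gcd(k,d)$. A bundle is \emph{very stable} if it has no nonzero nilpotent Higgs field; line bundles are very stable, and so is a general stable bundle \cite{La}.

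\begin{theorem}\label{thm intro}
Let $E$ be a bundle of rank $r\geqslant 1$ and let $\Theta^a$ have level $m$.
\begin{enumerate}[label=(\Alph*)]
\item\label{intro A} Let $E$ be very stable and let $d$ be arbitrary. If $r\geqslant k$, assume that $L$ is general in $\Pic^d(C)$. If $m>k(r-1)$, then
$$H^i(M,\mc I_{W^1_E}\otimes\Theta^a)=0\qquad\text{for all }i>0\,.$$
Moreover, when $k<r$, the set $\pi(\mc Q^s_L)$ is dense in the stable part of $W^1_E$.
\item\label{intro B} Let $E$ and $L$ be arbitrary, with $j\geqslant 0$. Assume that $W^t_E$ has the expected codimension, and that $t(t+j)\leqslant k(g-1)+t$. If $m\geqslant tr$, then
$$H^i(M,\mc I_{W^t_E}\otimes\Theta^a)=0\qquad\text{for all }i>0\,.$$
\item\label{intro C} Let $L'$ have degree $d+D$, where $(k-1)(g-1)\leqslant D\leqslant k(g-1)$, and assume $H^1(C,L'\otimes L^{-1})=0$. Let $Y\subset M_{k,L}\times M_{k,L'}$ be the locus of pairs with $\Hom(F,F')\neq0$. If $\Theta^a$ and $\Theta'^{a'}$ have positive levels $m,m'$ with $\frac1m+\frac1{m'}<\frac1{k-1}$, then
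$$H^i(M_{k,L}\times M_{k,L'},\mc I_Y\otimes(\Theta^a\boxtimes\Theta'^{a'}))=0\qquad\text{for all }i>0\,.$$
\end{enumerate}
\end{theorem}

In each case it follows that every section on the subscheme extends to the ambient space, and that the restricted line bundle has no higher cohomology. Taking $E=\mc O_C$ in \ref{intro A}, this holds for the locus $\{h^0(F)>0\}$ and \emph{every} ample line bundle on $M$, for every curve, rank and determinant.

The proof expresses the ideal of a degeneracy locus through tensor powers of the complex $R\Hom(E,F)$. The cohomology of an $n$-th tensor power can be computed on $C^n$, and Teleman's theorem \cite{Te98} shows that it vanishes above degree $n$. The resolutions we use go back to Eagon--Northcott, Kempf and Lascoux \cite{We}; for $t=1$ the form we need is Jiang's generalized Serre theorem \cite{Ji}. Combining Teleman's theorem with weight estimates, for products of evaluation bundles, is a method from the study of the derived category of $M$; see \cite{LM}, \cite{XY} and the related work \cite{TT}.

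These results do not determine the Cox ring of $\mc Q_L$. They also stop short of the case $D=0$ of \ref{intro C}, which would give projective normality of $M$. We do not claim that the levels are optimal.

The three parts are established in Theorems \ref{main A}, \ref{main B} and \ref{main C}.

\section{Recollection of some results from \cite{Te98} and \cite{TW}}

Let $\mc B$ be the smooth stack of rank $k$ bundles $F$ with an isomorphism $\det F\cong L$. Let $\mc F$ be the universal bundle on $C\times\mc B$, let $p_2$ be the projection to $\mc B$, and put $\mc L=(\det Rp_{2*}\mc F)^{-1}$. The semistable locus has a good moduli space $\varpi\colon\mc B^{ss}\to M$, so $\varpi_*$ is exact and preserves coherence. If $\Theta^a$ has level $m$, then $\varpi^*\Theta^a=\mc L^m$ \cite{DN}.

The \emph{type} of a bundle is the list $\xi=(\xi_1\geqslant\dots\geqslant\xi_k)$ of its Harder--Narasimhan slopes, repeated according to rank, with $d/k$ subtracted from each. Thus $\sum\xi_p=0$. Bundles of a given type form a stratum of $\mc B$. Put $\|\xi\|^2=\sum\xi_p^2$, $|\xi|=\max|\xi_p|$ and
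\begin{equation}\label{eta}
\eta(\xi)=\sum_{p<q}(\xi_p-\xi_q)(\xi_p-\xi_q+g-1)=k\|\xi\|^2+(g-1)\sum_{p<q}(\xi_p-\xi_q)\,.
\end{equation}
Since $\sum_q|\xi_p-\xi_q|\geqslant k|\xi_p|$ for each $p$, we have
\begin{equation}\label{eta bound}
\eta(\xi)\geqslant k\|\xi\|^2+k(g-1)|\xi|\,.
\end{equation}
Call a bundle \emph{split} if it is the direct sum of its Harder--Narasimhan quotients. Then $\xi$ is a rational cocharacter of its automorphism group, acting on each summand with the corresponding weight $\xi_p$. The \emph{weights} of a perfect complex at a split bundle are the weights of $\xi$ on the cohomology of the derived fiber. The weight of $\mc L$ is $-\|\xi\|^2$, and $\eta(\xi)$ is the weight of the determinant of the conormal bundle of the stratum.

Fix $h\geqslant0$. A dominant weight $\lambda=(\lambda_1\geqslant\dots\geqslant\lambda_k)$ is \emph{regular} if the numbers $\lambda_p-p$ are distinct modulo $h+k$. Its length is then
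$$\ell(\lambda)=\sum_{p<q}\Big\lfloor\frac{\lambda_p-\lambda_q+q-p}{h+k}\Big\rfloor\,.$$
We shall use the following three results.

\begin{enumerate}
\item\label{BWB} \cite[Theorem 0]{Te98} Let $x_1,\dots,x_u\in C$ be distinct, and let $S_\lambda$ denote the Schur functor. Then
$$H^i\big(\mc B,\mc L^h\otimes S_{\lambda^1}\mc F_{x_1}\otimes\dots\otimes S_{\lambda^u}\mc F_{x_u}\big)=0$$
unless all the $\lambda^v$ are regular and $i=\sum\ell(\lambda^v)$.
\item\label{quant} \cite{Te00}, \cite[\S1]{TW}, \cite[Theorem 3.29]{HL} Let $\mc U\subset\mc U'\subset\mc B$ be open unions of strata and let $\mc G$ be a perfect complex on $\mc U'$. Suppose that at every split bundle in $\mc U'\setminus\mc U$, of type $\xi$, the weights of $\mc G$ are less than $\eta(\xi)$. Then $H^*(\mc U',\mc G)=H^*(\mc U,\mc G)$.
\item\label{finite} \cite[\S1]{TW} On an open union of finitely many strata, the total cohomology of a perfect complex is finite dimensional.
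\end{enumerate}

\begin{remark}
Point \eqref{BWB} is stated in \cite{Te98} for trivial determinant. For arbitrary $L$, choose a further point $x_0$ and write $L=N^k(-cx_0)$ with $0\leqslant c<k$. Consider the stack of inclusions $F\subset F_0\otimes N$ with quotient $\C_{x_0}^{\oplus c}$, where $F_0$ has trivial determinant. It is a Grassmann bundle over the stack of $F$ and over the stack of $F_0$. The direct image of $\mc L^h$ on the latter is $\mc L^h\otimes S_\lambda(\mc F_0)_{x_0}$, where $\lambda=(h,\dots,h,0,\dots,0)$ has $c$ entries $h$. This weight is regular of length zero, so \eqref{BWB} holds for $L$.
\end{remark}

\section{Notation}\label{notation}

The following conventions are in force from now on.
\begin{itemize}
\item We write $\chi(A,B)={\rm hom}(A,B)-{\rm ext}^1(A,B)$, and put
$$j=-\chi(E,F)=kr\big(g-1+\mu(E)-d/k\big)\,.$$
If $j<0$, then $W^1_E=M$. Unless stated otherwise, $j\geqslant0$.
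\item Put $\mc H=Rp_{2*}(E^\vee\otimes\mc F)$. Then $\det\mc H=\mc L^{-r}$, and Serre duality gives $\mc H^\vee=Rp_{2*}(E\otimes\omega_C\otimes\mc F^\vee)[1]$.
\item On an open substack of finite type, $\mc H$ is represented by a complex of vector bundles $[A\to B]$ in degrees $0,1$, with $\rk B-\rk A=j$.
\item The closed substack $\mc Z^t\subset\mc B^{ss}$ is defined by the minors of $A\to B$ of size $\rk A-t+1$. The subscheme $W^t_E\subset M$ is defined by the ideal $\varpi_*\mc I_{\mc Z^t}$. We say that $W^t_E$ \emph{has the expected codimension} if $\mc Z^t$ is empty or has codimension $t(t+j)$ in $\mc B^{ss}$. The subscheme $Y$ in Theorem \ref{thm intro} is defined in the same way.
\end{itemize}
By the projection formula,
\begin{equation}\label{stack vs space}
H^i(M,\mc I_{W^t_E}\otimes\Theta^a)=H^i(\mc B^{ss},\mc I_{\mc Z^t}\otimes\mc L^m)\,.
\end{equation}

\section{A vanishing theorem}

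We first bound the degree of the cohomology which appears when evaluation points collide.

\begin{lemma}\label{length}
Let $b\geqslant1$, and let $\lambda$ be a regular dominant weight with $\sum|\lambda_p|\leqslant b$. Then $\ell(\lambda)\leqslant b-1$. If the $\lambda_p$ are all nonnegative, or all nonpositive, then $\ell(\lambda)\leqslant (k-1)b/(h+k)$.
\end{lemma}
\begin{proof}
The case $\lambda=0$ is clear. Dual weights have the same length, so we may assume $\lambda_1>0$. Put $N=h+k$, $x_p=k-p$ and $y_p=x_p+\lambda_p$. By regularity, $w(x_p+\nu N)=y_p+\nu N$ defines an injection from $\bigcup_p(x_p+N\Z)$ to $\Z$. For $p<q$, the map $w$ reverses the order of $x_p$ and $x_q+\nu N$ exactly when $0<\nu N<y_p-y_q$. Thus $\ell(\lambda)$ counts the pairs $x<x'$ with $w(x)>w(x')$, up to simultaneous translation by $N$.

Such a pair satisfies either $x<w(x')<w(x)$ or $w(x')\leqslant x<x'$. Counting the first kind by $x$ and the second kind by $x'$, we get
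$$\ell(\lambda)\leqslant\sum_{\lambda_p>0}(\lambda_p-1)+\sum_{\lambda_p<0}|\lambda_p|\leqslant b-1\,.$$

Now let all $\lambda_p\geqslant0$, and write $y_p=Nq_p+s_p$ with $0\leqslant s_p<N$. The $s_p$ are distinct, so $\sum s_p\geqslant\sum x_p$, and hence $N\sum q_p\leqslant b$. The definition of the length gives $\ell(\lambda)\leqslant(k-1)\sum q_p$, and the second bound follows.
\end{proof}

Let $n\geqslant 0$. Call an open union $\mc U$ of finitely many strata \emph{$n$-large} if it contains every stratum with $\eta(\xi)\leqslant n|\xi|$. By \eqref{eta bound}, such a $\mc U$ exists for each $n$, and $\mc B^{ss}$ is $n$-large when $n\leqslant k(g-1)$.

\begin{proposition}\label{vanishing}
Let $\mc U$ be $n$-large, let $h\geqslant0$ and let $n_1+n_2\leqslant n$. Then
$$H^i\big(\mc U,\mc L^h\otimes(\mc H[1])^{\otimes n_1}\otimes(\mc H^\vee)^{\otimes n_2}\big)=0\qquad\text{for all }i>0\,.$$
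\end{proposition}
\begin{proof}
We may assume $n=n_1+n_2$. Let $\mc G$ be the vector bundle on $C^n\times\mc U$ which is the product of $\mc L^h$, of $E^\vee\otimes\mc F$ in each of the first $n_1$ variables, and of $E\otimes\omega_C\otimes\mc F^\vee$ in each of the others. By the K\"unneth formula, our group is $H^{i+n}(C^n,\mc R)$, where $\mc R$ is the derived direct image of $\mc G$ on $C^n$.

The complex $\mc R$ is perfect. Indeed, by point \eqref{finite}, the total cohomology of $\mc R\otimes P$ is finite dimensional when $P$ is an exterior product of line bundles. Such $P$ generate $D^b(C^n)$. Hence $\Hom(-,\mc R)$ is represented on $D^b(C^n)$ by a perfect complex $\mc R'$ \cite[Theorem 1.1]{BV}. The resulting map $\mc R'\to\mc R$ is an isomorphism, since its cone is orthogonal to all perfect complexes.

Consider a point of $C^n$ with $u$ distinct coordinates, of multiplicities $b_1,\dots,b_u$. The restriction of $\mc G$ to the fiber $\mc U$ is a direct sum of bundles
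$$\mc L^h\otimes S_{\lambda^1}\mc F_{x_1}\otimes\dots\otimes S_{\lambda^u}\mc F_{x_u}\,,\qquad \sum_p|\lambda^v_p|\leqslant b_v\,.$$
Their weights are at most $n|\xi|$. By point \eqref{quant}, they have the same cohomology on $\mc U$ as on $\mc B$. By point \eqref{BWB} and Lemma \ref{length}, it lies in degrees at most $\sum(b_v-1)=n-u$.

By base change and Nakayama's lemma, the $q$-th cohomology sheaf of $\mc R$ is supported on the set of points with at most $n-q$ distinct coordinates. This set has dimension at most $n-q$. The hypercohomology spectral sequence now shows that $H^{i+n}(C^n,\mc R)=0$ for $i>0$.
\end{proof}

\section{The ideal of a degeneracy locus}

In this section $\mc U$ is any smooth stack of finite type, and $\mc H=[A\to B]$ is any complex of vector bundles in degrees $0,1$ with $\rk B-\rk A=j\geqslant0$. Let $\ms C(t,n)$ be the smallest class of complexes on $\mc U$ which is closed under extensions, direct summands and the shift $[1]$, and which contains
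$$(\det\mc H)^{s}\otimes(\mc H[1])^{\otimes n_1}\otimes(\mc H^\vee)^{\otimes n_2}\qquad\text{for }0\leqslant s\leqslant t,\quad n_1+n_2\leqslant n\,.$$
By the \emph{derived zero locus} of a section of a vector bundle we mean the zero locus with the Koszul complex as its structure sheaf.

We shall use one standard computation. Let $\mc N=[N^0\to N^1]$ be a complex of vector bundles in degrees $0,1$, of rank $-e$. Its total space is the derived zero locus of the natural section of $N^1$ on the total space of $N^0$. The local cohomology of the structure sheaf along the zero section is
\begin{equation}\label{local}
\det\mc N\otimes\bigoplus_{p\geqslant0}(\Sym^p\mc N)[e]\,.
\end{equation}
To see this, tensor the local cohomology $\det N^0\otimes\Sym N^0[-\rk N^0]$ of $N^0$ with the Koszul complex, and use $\wedge^i(N^1)^\vee=(\det N^1)^{-1}\otimes\wedge^{\rk N^1-i}N^1$.

Let $V$ be the tautological subbundle on the Grassmann bundle ${\rm Gr}(t,A)$. Let $G_t$ be the derived zero locus of $V\to B$, with projection $\rho_t\colon G_t\to\mc U$.

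\begin{lemma}\label{pushforward}
For $b,b'\geqslant0$ we have
$$R\rho_{t*}\big((V[1])^{\otimes b}\otimes(V^\vee)^{\otimes b'}\big)\in\ms C\big(t,\,b+b'+t(t+j-1)\big)\,.$$
Define $\mc J_t$ by the exact triangle $\mc J_t\to\mc O_{\mc U}\to R\rho_{t*}\mc O$. Then $\mc J_t\in\ms C(t,t(t+j-1))$, and
\begin{equation}\label{J1}
\mc J_1=\det\mc H\otimes(\Sym^j\mc H)[j]\,.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Put $T=(V[1])^{\otimes b}\otimes(V^\vee)^{\otimes b'}$. Let $X=[\Hom(\C^t,A)/{\rm GL}_t]$ be the stack of all maps from a rank $t$ bundle $V$ to $A$, and let $X'$ be the derived zero locus of $V\to B$. Then $G_t$ is the open part of $X'$ where $V\to A$ is injective. The direct image of $T$ from $X'$ is
$$\big(\Sym(\C^t\otimes\mc H^\vee)\otimes T\big)^{{\rm GL}_t}\,.$$
It is zero if $b'<b$, and otherwise it is a sum of direct summands of $(\mc H^\vee)^{\otimes(b'-b)}[b]$. For $b=b'=0$ it is $\mc O_{\mc U}$. So both membership assertions follow once we show that the direct image of $T$ with supports in $X'\setminus G_t$ lies in $\ms C(t,b+b'+t(t+j-1))$. We treat separately each smooth stratum $S\subset X$ on which $V\to A$ has a kernel $K$ of rank $s\geqslant1$. Let $I=V/K\subset A$, and let $S'$ be the derived zero locus of $I\to B$ in $S$.

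The normal bundle of $S$ in $X$ is $N=K^\vee\otimes(A/I)$. Filter the local cohomology along $S$ by the order of pole. Extend the filtration to the Koszul complex $\wedge^\bullet(V\otimes B^\vee)$ by giving degree $-1$ to the sections of $V$ whose restriction to $S$ lies in $K$. The associated graded complex is the corresponding complex on the total space of $N$, with $V$ replaced by $K\times_{A/I}A$. This bundle is an extension of $K$ by $I$. Hence the derived zero locus of its map to $B$ is the total space over $S'$ of
$$\mc N=K^\vee\otimes(\mc H/I)\,,\qquad \mc H/I:={\rm cone}(I\to\mc H)\,.$$
Here $\mc H/I$ has rank $-j'$, where $j'=j+t-s$. By \eqref{local}, the local cohomology has an exhaustive filtration with quotients
$$T\otimes(\det\mc H)^s\otimes(\det I)^{-s}\otimes(\det K)^{j'}\otimes(\Sym^p\mc N)[sj']\,,\qquad p\geqslant0\,.$$

The map $S'\to G_{t-s}$ given by $I$ is the classifying stack of the group ${\rm GL}(K)\ltimes\Hom(I,K)$. Up to a filtration, its direct image is obtained by replacing $V$ with $K\oplus I$, tensoring with $\wedge^c(I\otimes K^\vee)[-c]$ for $0\leqslant c\leqslant s(t-s)$, and taking ${\rm GL}(K)$-invariants. Consider a term in which $b_1$ factors $V$ and $b_1'$ factors $V^\vee$ have become $K$ and $K^\vee$. The centre of ${\rm GL}(K)$ must act trivially, so
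$$sj'+b_1-p-c=b_1'\,.$$
In particular, only finitely many terms survive. As a representation of ${\rm GL}(I)$, the bundle $\wedge^c(I\otimes K^\vee)\otimes(\det I)^{-s}$ is a sum of direct summands of $(I^\vee)^{\otimes(s(t-s)-c)}$. Thus our term is a sum of direct summands of
$$(\det\mc H)^s\otimes\big((\mc H/I)[1]\big)^{\otimes p}\otimes(I[1])^{\otimes(b-b_1)}\otimes(I^\vee)^{\otimes(b'-b_1'+s(t-s)-c)}\,[b_1']\,.$$
The final shift is nonnegative, and $(\mc H/I)[1]$ is an extension of $I[2]$ by $\mc H[1]$. Apart from the determinant, there are at most $b+b'+s(j+2t-2s)$ tensor factors. We may therefore apply the induction hypothesis on $G_{t-s}$. It gives the required class, because
$$s(j+2t-2s)+(t-s)(t-s+j-1)=t(t+j-1)-s(s-1)\,.$$

When $t=1$ and $b=b'=0$, the only term has $s=1$, $c=0$ and $p=j$. This gives \eqref{J1}.
\end{proof}

\begin{lemma}\label{ideal}
Suppose that the locus $\mc Z^t\subset\mc U$ where $A\to B$ has kernel of dimension at least $t$ is empty or has codimension $t(t+j)$. Then $\mc J_t\cong\mc I_{\mc Z^t}$.
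\end{lemma}
\begin{proof}
For the universal map over $\Hom(A,B)$, the space $G_t$ is the usual resolution of the generic determinantal variety. This variety is normal and Cohen--Macaulay, with rational singularities \cite[\S6.1]{We}. So in the universal case $R\rho_{t*}\mc O$ is its structure sheaf. The formation of $R\rho_{t*}\mc O$ commutes with derived pullback. Since the variety is Cohen--Macaulay and its inverse image in the smooth stack $\mc U$ has the same codimension, the higher Tor sheaves vanish. Hence $R\rho_{t*}\mc O=\mc O_{\mc Z^t}$.
\end{proof}

\section{The image of the Quot scheme}

In this section $E$ is very stable. Let $0\to K\to E\to I\to0$ be exact, with $I$ locally free of rank $i>0$. A nonzero map $I\to K\otimes\omega_C$ would give a nonzero nilpotent Higgs field. So $\Ext^1(K,I)=0$, and the Quot scheme of $E$ is smooth at this point, of dimension $\chi(K,I)\geqslant0$. By Riemann--Roch,
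\begin{equation}\label{gap}
r\big(\mu(I)-\mu(E)\big)\geqslant(r-i)(g-1)\,.
\end{equation}

\begin{lemma}\label{codim}
Let $L$ be general, or let $r<k$. Then $W^1_E$ has the expected codimension. If $k<r$ and $L$ is general, then $\pi(\mc Q^s_L)$ is dense in the stable part of $W^1_E$, whatever the sign of $j$.
\end{lemma}
\begin{proof}
Let $\mc P$ be the stack of nonzero maps $E\to F$, with $F$ semistable of rank $k$ and degree $d$. Its expected dimension is $\delta=\chi(E,F)-\chi(F,F)$. Stratify $\mc P$ by the rank and degree of the image $I$. Let $K$ be the kernel and $G$ the cokernel. A point of a stratum is given by the quotient $E\to I$, the coherent sheaf $G$, and an extension of $G$ by $I$. Hence the stratum has dimension
\begin{equation}\label{stratum}
\chi(K,I)-\chi(G,G)-\chi(G,I)=\delta-\chi(K,G)\,.
\end{equation}
If $G$ is torsion, then $\chi(K,G)=\rk K\cdot\deg G\geqslant0$. Otherwise semistability gives $\mu(G)\geqslant\mu(I)$, and so
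$$\chi(K,G)/\rk G\geqslant\chi(K,I)/\rk I\geqslant0\,.$$
Thus $\dim\mc P\leqslant\delta$, and the fiber of $\mc P$ over a general point of $\Pic^d(C)$ has dimension at most $\delta-g$. If $r<k$, then $G$ has positive rank. Twisting $G$ by line bundles then shows that the bound holds for every fiber. Since maps can be scaled, $\mc Z^1$ has codimension at least $j+1$, which proves the first assertion.

Now let $k<r$, so that $K\neq0$. If $F$ is stable and $G\neq0$, the same inequalities give $\chi(K,G)>0$. Every component of a fiber of $\mc P$ has dimension at least $\delta-g$, as it is a zero locus in the total space of $A$. So for general $L$ the surjective maps are dense among the maps with $F$ stable.
\end{proof}

The codimension $j+1$ may be much larger than $k(g-1)$, so $\mc B^{ss}$ need not be $j$-large. The next Lemma shows that the symmetric power in \eqref{J1} nevertheless has small weights.

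\begin{lemma}\label{weights}
If $m>k(r-1)$, then the weights of $\mc L^{m-r}\otimes\Sym^j\mc H$ at a split bundle of type $\xi\neq0$ are less than $\eta(\xi)$.
\end{lemma}
\begin{proof}
Write the bundle as $\bigoplus_zF_z$, where $F_z$ is semistable of rank $k_z$ and slope $d/k+z$. Put $\epsilon=j/k$. Then $\chi(E,F_z)=k_z(rz-\epsilon)$. The cohomology of the fiber of $\Sym^j\mc H$ is the part of total degree $j$ in
$$\bigotimes_z\Big(\Sym\Hom(E,F_z)\otimes\wedge\Ext^1(E,F_z)\Big)\,.$$
So each weight has the form $w=\sum n_zz$, where $n_z\geqslant0$ and $\sum n_z=j$. Moreover, $n_z\leqslant k_z(\epsilon-rz)$ whenever $\Hom(E,F_z)=0$. If all these Hom groups vanish, then $w=-r\|\xi\|^2$ and the assertion is clear.

Otherwise, let $y$ be the largest index with $\Hom(E,F_y)\neq0$. The image $I$ of a nonzero map $E\to F_y$ has rank at most $k_y$ and slope at most $d/k+y$. From \eqref{gap} we get
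$$\epsilon\leqslant ry+k_y(g-1)\,.$$
Put $P=\sum_{z>y}k_z(z-y)$ and $Q=\sum_{z<y}k_z(y-z)$. Both are nonnegative, and $Q=ky+P$ because $\sum k_zz=0$. Therefore
\begin{align*}
w&\leqslant jy+\sum_{z>y}k_z(\epsilon-rz)(z-y)\\
&\leqslant\epsilon Q-ryP\\
&\leqslant rky^2+(g-1)k_yQ\,.
\end{align*}
We have $k_yQ\leqslant\sum_{p<q}(\xi_p-\xi_q)$. Since $\sum\xi_p=0$, the Cauchy--Schwarz inequality gives $ky^2\leqslant(k-1)\|\xi\|^2$. Adding the weight of $\mc L^{m-r}$, we get at most
$$(rk-m)\|\xi\|^2+(g-1)\sum_{p<q}(\xi_p-\xi_q)\,.$$
As $rk-m<k$, this is less than $\eta(\xi)$, by \eqref{eta}.
\end{proof}

We can now prove part \ref{intro A} of Theorem \ref{thm intro}; its density assertion is contained in Lemma \ref{codim}.

\begin{theorem}\label{main A}
Let $E$ be very stable. Let $L$ be general, or let $r<k$. If $\Theta^a$ has level $m>k(r-1)$, then $H^i(M,\mc I_{W^1_E}\otimes\Theta^a)=0$ for all $i>0$.
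\end{theorem}
\begin{proof}
If $j<0$, the ideal is zero. Let $j\geqslant0$, choose a $j$-large $\mc U$, and put $\mc G=\mc L^{m-r}\otimes(\Sym^j\mc H)[j]$. This is a direct summand of $\mc L^{m-r}\otimes(\mc H[1])^{\otimes j}$, and $m\geqslant r$. By Proposition \ref{vanishing}, $H^i(\mc U,\mc G)=0$ for $i>0$. By Lemma \ref{weights} and point \eqref{quant}, the same is true on $\mc B^{ss}$. There, Lemmas \ref{codim} and \ref{ideal} and equation \eqref{J1} identify $\mc G$ with $\mc I_{\mc Z^1}\otimes\mc L^m$. Now use \eqref{stack vs space}.
\end{proof}

\section{Loci of small codimension}

When the codimension is small, no hypothesis on $E$ is needed to control the weights. The next Theorem is part \ref{intro B} of Theorem \ref{thm intro}.

\begin{theorem}\label{main B}
Assume that $W^t_E$ has the expected codimension, and that $t(t+j)\leqslant k(g-1)+t$. If $\Theta^a$ has level $m\geqslant tr$, then $H^i(M,\mc I_{W^t_E}\otimes\Theta^a)=0$ for all $i>0$.
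\end{theorem}
\begin{proof}
Put $n=t(t+j-1)$. Then $n\leqslant k(g-1)$, so $\mc B^{ss}$ is $n$-large. Consider the complexes $\mc G$ on $\mc B^{ss}$ for which $\mc G\otimes\mc L^m$ has no cohomology in positive degrees. They are closed under extensions, direct summands and the shift $[1]$. Since $\det\mc H=\mc L^{-r}$ and $m\geqslant tr$, Proposition \ref{vanishing} shows that they include the generators of $\ms C(t,n)$. By Lemmas \ref{pushforward} and \ref{ideal}, they include $\mc I_{\mc Z^t}$. Now use \eqref{stack vs space}.
\end{proof}

\begin{remark}
For the usual Brill--Noether loci, where $E=\mc O_C$, here is a range in which the codimension is the expected one on every curve. Let $\gamma$ be the gonality of $C$, and assume
$$t<k\,,\qquad (k-t)\gamma\geqslant(t-1)(j+t-1)\,.$$
Consider the maps $\mc O_C^{\oplus t}\to F$ which are injective on sections, with kernel $K$ and with image $I$ of rank $i$ and degree $e$. If $i=t$, they form a stack of the expected dimension. If $i<t$, then $I$ defines a nonconstant map to a Grassmannian, so $e\geqslant\gamma$. By \cite{PR}, these quotients $I$ move in a family of dimension at most $i(t-i)+te$. Counting as in \eqref{stratum}, the dimension of the stratum is smaller than the expected one by at least
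$$\chi(K,F)-i(t-i)-te=(k-t)e-(t-i)(j+i)\geqslant0\,.$$
The cokernel has positive rank, so this holds for every determinant.
\end{remark}

\section{Hecke correspondences}

Finally, we let the source of the map vary too. Let $L'$ and $D$ be as in part \ref{intro C} of Theorem \ref{thm intro}, and use primes for the objects attached to $L'$. On $\mc U=\mc B^{ss}\times\mc B'^{ss}$ put $\mc H=Rp_{2*}(\mc F^\vee\otimes\mc F')$. Then
$$\det\mc H=\mc L^{-k}\boxtimes\mc L'^{-k}\,,\qquad j=k^2(g-1)-kD\,,\qquad 0\leqslant j\leqslant k(g-1)\,.$$

\begin{lemma}\label{codim Hecke}
The locus $\mc Z^1\subset\mc U$ is empty or has codimension $j+1$.
\end{lemma}
\begin{proof}
We first consider injective maps $F\to F'$. For fixed $F'$, the zero divisor of the determinant lies in $|L'\otimes L^{-1}|$, which has dimension $D-g$. The subsheaves with a given divisor form a family of dimension $(k-1)D$. So these pairs have codimension at least $(k^2-1)(g-1)-(kD-g)=j+1$.

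Next consider maps with kernel $K$ of rank $c$, where $1\leqslant c\leqslant k-1$, with image $I$ and with cokernel $G$. Allowing both determinants to vary, they form a stack of dimension
\begin{multline*}
-\chi(K,K)-\chi(I,I)-\chi(G,G)-\chi(I,K)-\chi(G,I)\\
=\chi(F,F')-\chi(F,F)-\chi(F',F')-\chi(K,G)\,.
\end{multline*}
Here $\chi(K,G)=c(D-c(g-1))\geqslant0$, so the dimension is at most the expected one. Since $K$ and $G$ can be twisted independently by line bundles, this remains true after fixing the determinants. Hence these pairs also have codimension at least $j+1$.
\end{proof}

We arrive at part \ref{intro C} of Theorem \ref{thm intro}.

\begin{theorem}\label{main C}
Let $\Theta^a$ and $\Theta'^{a'}$ have positive levels $m,m'$ with $\frac1m+\frac1{m'}<\frac1{k-1}$. Then $\mc I_Y\otimes(\Theta^a\boxtimes\Theta'^{a'})$ has no higher cohomology.
\end{theorem}
\begin{proof}
The inequality forces $m,m'\geqslant k$. By Lemmas \ref{codim Hecke} and \ref{ideal} and equation \eqref{J1}, it is enough to show that $(\mc L^{m-k}\boxtimes\mc L'^{m'-k})\otimes\mc H^{\otimes j}$ has no cohomology on $\mc U$ above degree $j$.

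As in Proposition \ref{vanishing}, this is the cohomology of a complex $\mc R$ on $C^j$. It is perfect, because $\mc U$ has a projective good moduli space. Its derived fibers are computed by the K\"unneth formula and point \eqref{BWB}, since $\mc B^{ss}$ and $\mc B'^{ss}$ are $j$-large. At a point of $C$ occurring with multiplicity $b$ we meet summands of $(\mc F_x^\vee)^{\otimes b}$ and of $(\mc F'_x)^{\otimes b}$. By the second bound in Lemma \ref{length}, they contribute at most
$$(k-1)\,b\,\Big(\frac1m+\frac1{m'}\Big)<b$$
to the cohomological degree. So at a point with $u$ distinct coordinates the derived fiber of $\mc R$ lies in degrees at most $j-u$. As before, the $q$-th cohomology sheaf of $\mc R$ has support of dimension at most $j-q$, and $H^i(C^j,\mc R)=0$ for $i>j$.
\end{proof}

All three parts of Theorem \ref{thm intro} are now proved.

\end{document}
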